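# A short proof of the Ferrari–Verbitsky theorem on Hessian Sobolev extremals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrari and Verbitsky proved that the extremal function $f$ of the $k$-Hessian Sobolev inequality satisfies $(-\Delta)^s[-(-\Delta)^s f]^k\ge 0$, where $s=k/(k+1)$. We give a short, self-contained proof. Two linear substitutions in one integral show that $[-(-\Delta)^s f]^k$ is touched from above, at every point, by a standard $s$-superharmonic "bubble" when $2\le k<n/2$. The argument also gives strict inequality and a sharp extension to other orders and powers.

## 1. Introduction

The following theorem is the stated main goal of Ferrari and Verbitsky's paper [4], where it is Theorem 1.4.

**Theorem 1.** *Let $k$ be an integer with $1\le k\le n/2$, and put*
$$s=\frac{k}{k+1},\qquad \beta=\frac nk-2,\qquad f_\beta(x)=-(1+|x|^2)^{-\beta/2}.$$
*Then $u=f_\beta$ satisfies*
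$$(-\Delta)^s\big[-(-\Delta)^s u\big]^k\ \ge\ 0\qquad\text{in }\mathbb R^n. \tag{1}$$

Condition (1) was introduced by Ferrari, Franchi and Verbitsky [3]. For $k<n/2$, and with $F_k$ the $k$-Hessian operator, they proved
$$\int_{\mathbb R^n}|(-\Delta)^su|^{k+1}\,dx\le C\int_{\mathbb R^n}-u\,F_k[u]\,dx$$
for $k$-convex $C^2$ functions $u$ that vanish at infinity and satisfy (1) and $-(-\Delta)^su\ge0$. Theorem 1 verifies (1) for the extremal function of X.-J. Wang's Hessian Sobolev inequality [7].

**The known proof.** The cases $k=1$ and $k=n/2$ are easy. For $2\le k<n/2$, the only proof I know of is the original one in [4]. It has four stages.

1. A formula for $(-\Delta)^s$ on radial functions and two subharmonicity criteria reduce (1) to a differential inequality.
2. An integral of a product of Bessel functions expresses $(-\Delta)^sf_\beta$ as a hypergeometric function.
3. The hypergeometric equation and Pfaff's transformation turn the differential inequality into a comparison between a ratio of hypergeometric functions and an algebraic function.
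4. The ratio is proved log-convex by a method of Karp and Sitnik [5], and the algebraic function is proved concave. Their values and slopes at an endpoint are then compared using Gauss's summation formula.

**What is new.** We replace all four stages by one observation, Lemma 2 below: a suitable negative power of $-(-\Delta)^sf_\beta$ is a convex function of $|x|^2$ whose tangent lines have positive coefficients. The convexity comes directly from the concavity of $t\mapsto t^s$. Each tangent line gives a bubble that touches $[-(-\Delta)^sf_\beta]^k$ from above, and (1) follows.

The complete proof is in Sections 2 and 3. It uses no result of [4]. The only integrals it quotes are Euler's beta and gamma integrals and the Fourier transform of the Gaussian. It also shows that (1) is strict at every point when $k<n/2$.

Section 4 deduces a sharp extension from the same lemma. The appendix, which is not used elsewhere, gives a short derivation of the radial formula of [4].

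## 2. Three standard facts

Let $n\ge2$ and $0<s<1$, and write
$$L=(-\Delta)^s,\qquad m=\frac n2-s>0.$$
For a bounded $C^2$ function $u$,
$$Lu(x)=\frac{c_{n,s}}2\int_{\mathbb R^n}\frac{2u(x)-u(x+h)-u(x-h)}{|h|^{n+2s}}\,dh, \tag{2}$$
where $c_{n,s}>0$ is chosen so that $Le^{ix\cdot\xi}=|\xi|^{2s}e^{ix\cdot\xi}$. The function $Lu$ is continuous. By Fubini's theorem it agrees with the distributional fractional Laplacian, so it suffices to prove (1) pointwise.

**(a) Touching.** *If $u\le w$ on $\mathbb R^n$ and $u(x_0)=w(x_0)$, then $Lu(x_0)\ge Lw(x_0)$.*

This follows by comparing the integrands in (2).

**(b) Superposition.** *If $\int\|u_\lambda\|_{C^2}\,d\lambda<\infty$, then $L\int u_\lambda\,d\lambda=\int Lu_\lambda\,d\lambda$.*

This is Fubini's theorem, since the numerator in (2) is $O(\|u\|_{C^2}\min\{1,|h|^2\})$.

**(c) Bubbles.** *There is a constant $\kappa>0$ such that, for all $\lambda>0$,*
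$$L(\lambda+|x|^2)^{-m}=\kappa\,\lambda^s(\lambda+|x|^2)^{-m-2s}. \tag{3}$$

This identity is classical (see Lieb [6]), and here is a proof. For $\nu>0$, insert the Fourier representation of $e^{-t|x|^2}$ into $\int_0^\infty t^{\nu-1}e^{-t(1+|x|^2)}dt$. This gives
$$\Gamma(\nu)(1+|x|^2)^{-\nu}=\int_{\mathbb R^n}e^{ix\cdot\xi}\mu_{\nu-n/2}(\xi)\,d\xi,\qquad 
\mu_\alpha(\xi)=\frac1{(4\pi)^{n/2}}\int_0^\infty t^{\alpha}e^{-t-|\xi|^2/(4t)}\,\frac{dt}t. \tag{4}$$
For $j\ge0$, the moment $\int|\xi|^j\mu_{\nu-n/2}\,d\xi$ is a finite multiple of $\Gamma(\nu+j/2)$. So by (b), applying $L$ to (4) multiplies the integrand by $|\xi|^{2s}$. The substitution $t\mapsto|\xi|^2/(4t)$ shows that $|\xi|^{2s}\mu_{-s}=4^s\mu_s$. This is (3) for $\lambda=1$, with $\kappa=4^s\Gamma(m+2s)/\Gamma(m)$. Scaling gives the general case.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $0<s<1$ and $p>0$. Put $b=p+s$ and $q=m-p$, and assume $q\ge1$. Then*
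$$L(1+|x|^2)^{-p}=W(|x|^2)^{-b},$$
*where $W$ is smooth, positive and convex on $[0,\infty)$. Moreover, every tangent line of $W$ has the form $y\mapsto a(\lambda+y)$ with $a,\lambda>0$.*

*Proof.* Since $p+q=m$, Euler's beta integral writes our function as a superposition of bubbles:
$$B(p,q)\,(1+|x|^2)^{-p}=\int_1^\infty(\lambda-1)^{q-1}(\lambda+|x|^2)^{-m}\,d\lambda .$$
For $\lambda\ge1$ the bubble has $C^2$ norm $O(\lambda^{-m})$, so (b) applies. By (3), $L(1+|x|^2)^{-p}=\Phi(|x|^2)$, where
$$\Phi(y)=C\int_1^\infty\frac{(\lambda-1)^{q-1}\lambda^s}{(\lambda+y)^{m+2s}}\,d\lambda,\qquad C=\frac{\kappa}{B(p,q)}. \tag{5}$$
The function $\Phi$ is smooth and positive for $y>-1$, and $\Phi'<0$. Hence $W=\Phi^{-1/b}$ is smooth and positive, and $W'>0$.

Now substitute $\lambda=1+(1+y)t$ in (5), and separately $\lambda=yt$. Since $q+s-(m+2s)=-b$, we obtain
$$(1+y)^b\,\Phi(y)=G\Big(\frac1{1+y}\Big),\qquad\text{where}\quad G(z)=C\int_0^\infty\frac{t^{q-1}(t+z)^s}{(1+t)^{m+2s}}\,dt, \tag{6}$$
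and
$$y^b\,\Phi(y)=C\int_{1/y}^\infty\frac{(t-1/y)^{q-1}\,t^s}{(1+t)^{m+2s}}\,dt\qquad(y>0). \tag{7}$$

*Convexity.* Since $0<s<1$, the positive function $G$ is concave. As $t\mapsto t^{-1/b}$ is convex and decreasing, $g=G^{-1/b}$ is convex. By (6),
$$W(y)=(1+y)\,g\Big(\frac1{1+y}\Big),\qquad\text{so}\qquad W''(y)=\frac1{(1+y)^{3}}\,g''\Big(\frac1{1+y}\Big)\ge0 .$$

*Tangent lines.* The slopes $W'$ are positive, so it remains to show that the intercepts $I(y)=W(y)-yW'(y)$ are positive. Since $q\ge1$, the right side of (7) is strictly increasing in $y$. Thus $W(y)/y=(y^b\Phi(y))^{-1/b}$ is strictly decreasing, and $I=-y^2(W/y)'\ge0$. Also $I'=-yW''\le0$. If $I$ vanished at some point, it would therefore vanish from that point on, and $W/y$ would be eventually constant. Hence $I>0$. ∎

**Proof of Theorem 1.** Put $p=\beta/2=\frac n{2k}-1$ and $v=-Lf_\beta=L(1+|x|^2)^{-p}$. We must show that $L(v^k)\ge0$.

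Suppose that $2\le k<n/2$. Then $p>0$ and, in the notation of Lemma 2,
$$kb=\frac n2-k+\frac{k^2}{k+1}=m,\qquad q=kb-p=(k-1)p+\frac{k^2}{k+1}>1 .$$
So the lemma applies, and $v(x)^k=W(|x|^2)^{-m}$ is smooth and bounded.

Fix $x_0\in\mathbb R^n$, and let $a(\lambda+y)$ be the tangent line of $W$ at $y=|x_0|^2$. A convex function lies above its tangent lines, so
$$v(x)^k\le a^{-m}(\lambda+|x|^2)^{-m}\quad\text{for all }x,\qquad\text{with equality at }x_0 .$$
By (a) and (3),
$$L(v^k)(x_0)\ \ge\ \kappa\,a^{-m}\lambda^s(\lambda+|x_0|^2)^{-m-2s}\ >\ 0 .$$

Two easy cases remain. If $k=n/2$, then $f_\beta$ is constant and $v=0$. If $k=1<n/2$, then $s=\frac12$, and we argue as in [4]: applying $L$ twice to (4) gives
$$Lv=-\Delta(1+|x|^2)^{1-n/2}=n(n-2)(1+|x|^2)^{-1-n/2}>0 .$$
This completes the proof. ∎

**Attribution of ideas.** Formula (5) is a form of Euler's integral for the hypergeometric function found in [4, §6]; see [2] for much more general formulas of this kind. In that language, (6) is Pfaff's transformation, and $q\ge1$ is the inequality $c-b-1\ge0$. Both also occur in [4]. Touching from above is the standard device of viscosity theory. Brasco and Cinti [1] use a similar comparison, with half-spaces, for powers of the distance function of a convex set.

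## 4. A sharp extension

**Theorem 3.** *Let $s,\sigma\in(0,1)$, $\gamma>0$ and $0<\beta\le n-2s-2$. Then $v=(-\Delta)^s(1+|x|^2)^{-\beta/2}$ is positive, and*
$$(-\Delta)^\sigma (v^\gamma)\ge0\ \text{ in }\mathbb R^n\quad\Longleftrightarrow\quad\gamma(\beta+2s)\le n-2\sigma .$$
*When these conditions hold, $(-\Delta)^\sigma (v^\gamma)>0$ everywhere.*

In Theorem 1 we have $k(\beta+2s)=n-2s$. So for $2\le k<n/2$, the power $k$ in (1) cannot be increased.

*Proof.* Lemma 2 applies with $p=\beta/2$. Thus $v>0$, and $w=v^\gamma$ is touched from above at every point by a positive multiple of some $(\lambda+|x|^2)^{-\gamma b}$ with $\lambda>0$. Here $2b=\beta+2s$.

Suppose that $\gamma b\le n/2-\sigma$. Then $(-\Delta)^\sigma(\lambda+|x|^2)^{-\gamma b}>0$. In the case of equality, this is (3) with $\sigma$ in place of $s$. Otherwise it follows by scaling from (5), again with $\sigma$ in place of $s$, because the derivation of (5) needs only $p,q>0$. By (a), $(-\Delta)^\sigma w>0$.

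Now suppose that $\gamma b>n/2-\sigma$. By (6), $w\le G(1)^\gamma(1+|x|^2)^{-\gamma b}$. Hence $w\le G(1)^\gamma|x|^{-\delta}$ for some $\delta\in(n-2\sigma,n)$. Take $\eta\in C_c^\infty(\mathbb R^n)$ with $\eta\ge0$ and $\eta(0)=1$. Since $(-\Delta)^\sigma\eta=O((1+|x|)^{-n-2\sigma})$,
$$\int\eta(x/R)\,(-\Delta)^\sigma w(x)\,dx=R^{n-2\sigma}\int w(Rx)\,(-\Delta)^\sigma\eta(x)\,dx=O(R^{n-2\sigma-\delta}),$$
which tends to $0$ as $R\to\infty$. If $(-\Delta)^\sigma w$ were nonnegative, Fatou's lemma and continuity would force it to vanish identically. But $w$ has a strict global maximum at the origin, so $(-\Delta)^\sigma w(0)>0$ by (2). This contradiction completes the proof. ∎

## Appendix: the radial formula

The radial formula [4, Theorem 1.1] is of independent interest. Its derivation becomes short when the changes of variables in [4] are read geometrically.

Let $u$ be a radial $C^2$ function with $\int|u|(1+|x|)^{-n-2s}dx<\infty$. Fix $r>0$, and put
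$$D(\tau)=u(r)-u(r\tau)+\tau^{2s-n}\big(u(r)-u(r/\tau)\big),\qquad Q=\sqrt{\tau^2-\sin^2\theta}.$$
The formula states that
$$Lu(r)=\frac{c_{n,s}\,|S^{n-2}|}{r^{2s}}\int_1^\infty\frac{\tau D(\tau)}{(\tau^2-1)^{1+2s}}\int_0^\pi\frac{(Q+\cos\theta)^{1+2s}}{Q}\,\sin^{n-2}\theta\,d\theta\,d\tau. \tag{8}$$

*Proof.* Fix a unit vector $e$. The inversion $y^*=y/|y|^2$ has Jacobian $|y|^{-2n}$ and satisfies $|e-y^*|=|e-y|/|y|$. Using it to fold the unit ball onto its exterior gives
$$\frac{r^{2s}}{c_{n,s}}Lu(r)=\mathrm{p.v.}\!\int_{\mathbb R^n}\frac{u(r)-u(r|y|)}{|e-y|^{n+2s}}\,dy=\int_{|y|>1}\frac{D(|y|)}{|e-y|^{n+2s}}\,dy .$$
To justify this, take the principal value by removing the inversion-invariant sets $\{|e-y|^2<\varepsilon^2|y|\}$. These differ from the balls $\{|e-y|<\varepsilon\}$ only within a shell of width $O(\varepsilon^2)$, which contributes $O(\varepsilon^{2-2s})$. The last integral converges absolutely near $e$, because $D(\tau)=O((\tau-1)^2)$.

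Now write $y=e+\rho\omega$ with $|\omega|=1$ and $e\cdot\omega=\cos\theta$, so that $|e-y|^{-n-2s}dy=\rho^{-1-2s}d\rho\,d\omega$. On the part of each ray outside the unit ball, $\tau=|y|$ increases from $1$ to $\infty$, and
$$\rho=Q-\cos\theta=\frac{\tau^2-1}{Q+\cos\theta},\qquad d\rho=\frac{\tau\,d\tau}{Q}.$$
Substituting these gives (8). ∎

## References

1. L. Brasco and E. Cinti, *On fractional Hardy inequalities in convex sets*, arXiv:1802.02354.
2. B. Dyda, A. Kuznetsov and M. Kwaśnicki, *Fractional Laplace operator and Meijer G-function*, Constr. Approx. 45 (2017), 427–448; arXiv:1509.08529.
3. F. Ferrari, B. Franchi and I. E. Verbitsky, *Hessian inequalities and the fractional Laplacian*, J. Reine Angew. Math. 667 (2012), 133–148.
4. F. Ferrari and I. E. Verbitsky, *Radial fractional Laplace operators and Hessian inequalities*, J. Differential Equations 253 (2012), 244–272; arXiv:1203.3149.
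5. D. Karp and S. M. Sitnik, *Inequalities and monotonicity of ratios for generalized hypergeometric function*, J. Approx. Theory 161 (2009), 337–352.
6. E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.
7. X.-J. Wang, *A class of fully nonlinear elliptic equations and related functionals*, Indiana Univ. Math. J. 43 (1994), 25–54.
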